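\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title{\bf Exterior of a Dissipative Anisotropic Collapsing Fluid and the
Oppenheimer--Snyder Problem in $f(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the spacetime outside a collapsing sphere in metric
$f(R)$ gravity. The fluid may be anisotropic and may dissipate through heat
flow, null radiation and shear viscosity. Neither constant curvature nor a form
of the exterior metric is assumed. The exterior exists locally under the same
surface condition as in General Relativity. We construct it up to the final
singularity when the scalar mode dominates the collapse. This yields
Oppenheimer--Snyder solutions for a class of models including $R+\alpha R^2$:
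a small dust ball, surrounded by vacuum, evolves from asymptotically flat data
and stays exactly homogeneous until it reaches a hidden singularity. For a star
of fixed size with positive surface curvature, we prove that homogeneous
collapse can last only for a time of order $\sqrt\alpha\,\ln(1/\alpha)$ as
$\alpha\to0$, and that this order is sharp.
\end{abstract}

\section{Introduction}

Modified gravity is a widely studied explanation of dark energy and inflation,
and gravitational collapse tests it where the field is strong. In metric $f(R)$
theory, the action of General Relativity (GR) is replaced by
\begin{equation}
S=\frac1{2\kappa}\int d^4x\sqrt{-g}\,f(R)+S_{matter}.
\end{equation}
With $F=df/dR$, its field equations are
\begin{equation}\label{fe}
FR_{\alpha\beta}-\tfrac12fg_{\alpha\beta}-\nabla_\alpha\nabla_\beta F
+g_{\alpha\beta}\Box F=\kappa T_{\alpha\beta}.
\end{equation}
The function $F$ is a propagating field, the scalaron. Birkhoff's theorem
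therefore fails, and the exterior of a star is one of the unknowns.

In GR, Oppenheimer and Snyder \cite{OS} joined a homogeneous dust ball to the
Schwarzschild metric. Misner and Sharp \cite{MS} gave the dynamical equations
of a fluid sphere, and Santos \cite{San} found the condition for joining a heat
conducting sphere to the Vaidya metric. Sharif and Kausar \cite{SK} extended
the Misner--Sharp equations to a dissipative anisotropic fluid in $f(R)$
gravity, taking a Vaidya exterior. They concluded from the form of these
equations that the curvature terms reduce the mass and prevent collapse.

Later work showed that this exterior is too special. The junction conditions
also require continuity of $R$ and of its normal derivative \cite{DSS,Sen}.
Senovilla \cite{Sen} and Goswami \emph{et al.} \cite{Gos} showed that they
exclude the Oppenheimer--Snyder solution. Cembranos \emph{et al.} \cite{Cem}
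studied the homogeneous interior alone. Casado-Turri\'on \emph{et al.}
\cite{CT} posed the problem of finding its vacuum exterior, and ruled out
static metrics, constant curvature and several other forms. Chakrabarti
\emph{et al.} \cite{Ch} recently excluded generalized Vaidya exteriors under
natural physical assumptions. To our knowledge, no vacuum exterior has been
found for a collapsing homogeneous ball, and no obstruction valid for all
exteriors is known.

In this paper we obtain both. We integrate the field equations outwards from
the surface of the star, exchanging the roles of time and radius. This exchange
is a known device in spherical symmetry (see Dafermos \cite{Daf}), and data on
an outgoing light cone are used as in Christodoulou's work \cite{Chr}. The
closest constructions are those of Van de Moortel \cite{VdM} and Yu \cite{Yu},
who glued a homogeneous scalar field region into asymptotically flat data in
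GR. Those models have no material surface. Here the density jumps across a
timelike surface, and the matching must hold all the way to the singularity.

The paper is arranged as follows. Section \textbf{2} describes the geometry
and the matter. In section \textbf{3}, we give the field equations, the mass
equation and the exterior of a general fluid. Section \textbf{4} contains the
main results: collapse to a singularity, the Oppenheimer--Snyder solutions and
the bound for large stars. Section \textbf{5} is a summary.

\section{Spacetimes and Collapsing Matter}

We use the signature $(-+++)$. A timelike hypersurface $\Sigma$, comoving with
the fluid, separates the star from its exterior. On both sides we write
\begin{equation}
g=-A^2du\,dv+C^2\gamma,\qquad u=s+x,\quad v=s-x,
\end{equation}
where $\gamma$ is the metric of the unit sphere. The surface is $x=0$ and the
exterior is $x>0$. \emph{The coordinates $s,u,v$ decrease towards the future.}
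Outgoing rays have constant $u$ and ingoing rays have constant $v$. The
\emph{triangle} of a segment $v_1\le s\le u_0$ of $\Sigma$ is the region
$v_1\le v\le u\le u_0$. It is the exterior part of the causal diamond of the
segment, and its \emph{apex} is $(u_0,v_1)$.

The interior contains the fluid of \cite{SK},
\begin{equation}\label{T}
T_{\alpha\beta}=(\mu+P_\perp)V_\alpha V_\beta+P_\perp g_{\alpha\beta}
+(P-P_\perp)\chi_\alpha\chi_\beta+Q(V_\alpha\chi_\beta+\chi_\alpha V_\beta).
\end{equation}
Here $V$ is the four-velocity and $\chi$ is the outward unit vector. We have
$\mu=\rho+\epsilon$ and $Q=q+\epsilon$, where $\rho$ is the density, $q$ the
heat flux and $\epsilon$ the density of null radiation. The total radial and
tangential pressures $P$ and $P_\perp$ include radiation and viscous stresses.

By an \emph{exterior} we mean a solution of Eq.(\ref{fe}) whose only possible
source is outgoing radiation, $T_{uu}\ge0$, and which is joined to the star
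without a shell. The conditions for this are the continuity of the two
fundamental forms of $\Sigma$, of $R$ and of its normal derivative
\cite{DSS,Sen}.

The function $f$ is smooth on an open interval containing $[0,\infty)$, and
\begin{equation}
f(0)=0,\qquad F(0)=1,\qquad F>0,\qquad \frac{d^2f}{dR^2}>0,\qquad F(\infty)=\infty.
\end{equation}
We use the standard Einstein frame variables \cite{Mae}
\begin{equation}
\tilde g=Fg,\quad \Omega^2=FA^2,\quad Y=r^2=FC^2,\quad
\phi=\frac{\sqrt3}2\ln F,\quad W(\phi)=\frac{RF-f}{2F^2}.
\end{equation}
Convexity of $f$ gives $W\ge0$, and $W(0)=W_\phi(0)=0$. The matter remains
minimally coupled to $g$. The junction conditions now say that $Y$, $\phi$ and
$\Omega$ are $C^1$ across $\Sigma$.

A sphere is called \emph{untrapped} if $r_u>0>r_v$ and \emph{trapped} if
$r_u,r_v>0$. These notions refer to the Wald area $4\pi FC^2$, which is the
area that obeys a focusing theorem in this theory.

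\section{The Field Equations and the Exterior Solution in $f(R)$ Gravity}

In the Einstein frame, Eq.(\ref{fe}) is equivalent to
\begin{equation}\label{ef}
\tilde G_{\alpha\beta}=2\phi_\alpha\phi_\beta
-(|\tilde\nabla\phi|^2+W)\tilde g_{\alpha\beta}+\frac{\kappa T_{\alpha\beta}}F,
\qquad
\tilde\Box\phi=\frac{W_\phi}2+\frac{\kappa\,g^{\alpha\beta}T_{\alpha\beta}}{2\sqrt3F^2}.
\end{equation}
Spherical symmetry reduces these to three wave equations,
\begin{align}
Y_{uv}&=-\tfrac12\Omega^2(1-YW)+e_1,\label{w1}\\
\phi_{uv}&=-\frac{Y_u\phi_v+Y_v\phi_u}{2Y}-\frac{\Omega^2W_\phi}8+e_2,\label{w2}\\
(\ln\Omega)_{uv}&=\frac{\Omega^2}{4Y}+\frac{Y_uY_v}{4Y^2}-\phi_u\phi_v+e_3,\label{w3}
\end{align}
and two constraints,
\begin{equation}\label{con}
\Omega^2\Big(\frac{r_u}{\Omega^2}\Big)_u=-r\Big(\phi_u^2+\frac{\kappa T_{uu}}{2F}\Big),\qquad
\Omega^2\Big(\frac{r_v}{\Omega^2}\Big)_v=-r\Big(\phi_v^2+\frac{\kappa T_{vv}}{2F}\Big).
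\end{equation}
The matter terms in the wave equations are
\begin{equation}\label{e}
(e_1,e_2,e_3)=\frac{\kappa\Omega^2}{8F^2}
\Big(2Y(\mu-P),\ \frac{\mu-P-2P_\perp}{\sqrt3},\ -(\mu-P+2P_\perp)\Big).
\end{equation}
They vanish in an exterior, whether or not it contains radiation.

The Misner--Sharp mass of $\tilde g$ is
$\tilde M=\frac r2(1+4r_ur_v/\Omega^2)$. Equations (\ref{w1}) and (\ref{con})
give the usual mass equation \cite{Hay},
\begin{equation}\label{mass}
\tilde M_v=\frac Y2\Big(W+\frac{\kappa(\mu-P)}{2F^2}\Big)r_v
-\frac{2Y}{\Omega^2}\Big(\phi_v^2+\frac{\kappa T_{vv}}{2F}\Big)r_u,
\end{equation}
and the same equation with $u$ and $v$ exchanged. In an untrapped region, the
scalaron therefore contributes to $\tilde M$ with the same signs as ordinary
matter.

\begin{theorem}\label{t1}
A smooth interior solution with source (\ref{T}) has an exterior near $\Sigma$
if and only if $P=Q\ge0$ on $\Sigma$. The exterior is unique in any triangle
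on which it exists, and is a vacuum if $Q=0$ on $\Sigma$.
\end{theorem}

\begin{proof}
The junction conditions prescribe Cauchy data on $\Sigma$ for
Eqs.(\ref{w1})--(\ref{w3}) with $e_i=0$. This is a semilinear wave system in
two dimensions, so it can be evolved in $x$. It has a local solution, which is
unique in each triangle.

Define $T^+_{uu}$ and $T^+_{vv}$ for this solution by Eq.(\ref{con}). All
other components of Eq.(\ref{ef}) hold without matter, so the Bianchi
identities give
\begin{equation}\label{bi}
\partial_v(C^2T^+_{uu})=0,\qquad \partial_u(C^2T^+_{vv})=0.
\end{equation}
Let brackets denote the jump from inside to outside. Since $r_u$ and $r_v$ are
continuous and $\partial_u+\partial_v$ is tangent to $\Sigma$,
\[
[r_{uu}]=[r_{vv}]=-[r_{uv}]=\frac{e_1}{2r}.
\]
Hence $[T_{uu}]=[T_{vv}]=-A^2(\mu-P)/4$. The interior values on $\Sigma$ are
$T_{uu}=A^2(\mu+P+2Q)/4$ and $T_{vv}=A^2(\mu+P-2Q)/4$. It follows that
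\[
T^+_{uu}=\tfrac12A^2(P+Q),\qquad T^+_{vv}=\tfrac12A^2(P-Q)\qquad\text{on }\Sigma.
\]
Every ray in a triangle meets $\Sigma$, so Eq.(\ref{bi}) completes the proof.
\end{proof}

Thus the two extra junction conditions place no local restriction on the star.
They supply the data for the scalaron outside it. The Vaidya metric of
\cite{SK} arises only when $\phi=\phi_x=0$ on $\Sigma$.

We next extend the exterior to infinity. We call data on an outgoing cone
\emph{asymptotically flat} if $r\to\infty$ along the cone, with $\phi=0$ and
$\tilde M$ constant for large $r$. These are Schwarzschild data outside a
bounded region.

\begin{lemma}
Let an exterior be given on a triangle with untrapped apex $(u_0,v_1)$. Suppose
that $r^2W(\phi')<1$ at the apex for every $\phi'$ between $0$ and the value of
$\phi$ there. Then the data on the cone $u=u_0$ extend beyond the apex to
untrapped, asymptotically flat data. Their development continues the exterior
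across $v=v_1$.
\end{lemma}

\begin{proof}
Continue $r$ as an unbounded $C^2$ function with $r_v<0$. Continue $\phi$ as a
$C^1$ function which reaches zero and stays there. Both are chosen smooth on
$v\le v_1$. If $\phi$ is brought to zero within a short enough interval of $r$,
then $r^2W<1$ persists.

Determine $\Omega$ from Eq.(\ref{con}) with $T_{vv}=0$, and $Y_u$ from
Eq.(\ref{w1}). By Eq.(\ref{mass}), the function
$Z=r-2\tilde M=-4rr_ur_v/\Omega^2$ satisfies
\begin{equation}
\frac{dZ}{dr}=1-r^2W-r\Big(\frac{d\phi}{dr}\Big)^2Z.
\end{equation}
Therefore $Z$ stays positive, so $r_u>0$. Also, $\tilde M$ is constant once
$\phi$ vanishes.

The extended cone and the ray $v=v_1$ carry characteristic data for
Eqs.(\ref{w1})--(\ref{w3}). A solution exists near both, and we take the
maximal one. It joins the given solution in a $C^1$ manner, because the
$v$-derivatives obey linear transport equations along $v=v_1$ and agree at the
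apex. Equation (\ref{bi}) propagates $T_{vv}=0$ and $T_{uu}\ge0$.
\end{proof}

The remaining question is how long a segment of $\Sigma$ can be matched.

\section{Some Complete Solutions and a Bound on Their Duration}

\subsection{Dissipative Fluid Collapsing to a Singularity}

Let the surface reach a singularity at $s=0$, and put
\[
\mathcal D=\{0\le v\le u\le u_0,\ u>0\},\qquad |\partial X|=|X_u|+|X_v|.
\]
The ray $v=0$ is the last ingoing ray to meet the star. Note that
$u/2\le s\le u$ on $\mathcal D$. Throughout section \textbf{4}, $\Gamma$
denotes positive constants depending only on the number $K$ in the hypotheses.

We start from a fluid solution which extends beyond $\Sigma$, and show that the
fluid outside can be removed without changing the star.

\begin{theorem}\label{t2}
Let $K\ge\max(1,u_0)$. Let $(\bar Y,\bar\phi,\bar\Omega)$ be a smooth solution
with source (\ref{T}), defined inside $\Sigma$ and on $\mathcal D$, with
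$P=Q\ge0$ on $\Sigma$. Suppose that on $\mathcal D$
\begin{gather}
\frac sK\le\bar Y\le Ks,\quad \bar\Omega^2\le K,\quad
|\partial\bar\phi|\le\frac Ks,\quad
\Big|\frac{\bar Y_u}{2\bar Y}-\frac1{4s}\Big|
+\Big|\frac{\bar Y_v}{2\bar Y}-\frac1{4s}\Big|\le K,\label{h1}\\
\bar\Omega^2\,(|W|+|W_\phi|+|W_{\phi\phi}|)(\phi')\le K
\quad\text{for }|\phi'-\bar\phi|\le1,\label{h2}\\
\kappa\bar\Omega^2\bar F^{-2}(|\mu-P|+|P_\perp|)\le\delta.\label{h3}
\end{gather}
If $\delta\le\delta_0(K)$, the exterior of the star exists on all of
$\mathcal D$, and
\begin{equation}\label{close}
|\partial(Y-\bar Y)|\le\Gamma\delta u^2,\qquad
|\partial(\phi-\bar\phi)|+|\partial\ln(\Omega/\bar\Omega)|\le\Gamma\delta u.
\end{equation}
\end{theorem}

\begin{proof}
Put $X=(Y-\bar Y,\ \phi-\bar\phi,\ \ln(\Omega/\bar\Omega))$. Let
$\mathcal G(X)$ denote the right hand sides of Eqs.(\ref{w1})--(\ref{w3})
without the $e_i$. Since $X$ has zero Cauchy data on $\Sigma$, we must solve
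\begin{equation}\label{fp}
X=\mathcal S[\mathcal G(X)-\mathcal G(0)-e],\qquad
\mathcal SG=-\int_v^u\!\!\int_v^{u'}G(u',v')\,dv'du'.
\end{equation}

\emph{Linear estimates.} We have
\[
(\mathcal SG)_v=\int_v^uG(u',v)\,du',\qquad
(\mathcal SG)_u=-\int_v^uG(u,v')\,dv'.
\]
Let $E=e^{\Lambda x}$, with $\Lambda\ge1$ to be chosen. On both paths of
integration, $x'$ ranges over $[0,x]$ and $u'\le u$. Hence, for $j\ge0$,
\begin{align}
|G|\le u^jE\quad&\Longrightarrow\quad
|\partial\mathcal SG|\le\min(2u,4/\Lambda)\,u^jE,\label{s1}\\
|G|\le\frac{uE}{4s}\quad&\Longrightarrow\quad
|\partial\mathcal SG|\le\theta uE,\qquad\theta=\frac{1+\ln2}2<0.85.\label{s2}
\end{align}
The second estimate follows from $4s=2(u+v)$ and
\[
\int_v^u\frac{u'\,du'}{2(u'+v)}\le\frac u2,\qquad
\int_v^u\frac{u\,dv'}{2(u+v')}\le\frac{u\ln2}2.
\]

\emph{Nonlinear estimates.} For $X\in C^1(\mathcal D)$ vanishing on $\Sigma$,
define
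\[
N_1=\sup\frac{|\partial X_1|}{u^2E},\quad
N_2=\sup\frac{|\partial X_2|}{uE},\quad
N_3=\sup\frac{|\partial X_3|}{uE},\quad N=N_1+N_2+N_3.
\]
Integration in $u$ gives $|X_1|\le N_1u^3E$ and $|X_i|\le N_iu^2E$ for $i=2,3$.

We work in the set where $Ne^{\Lambda K}$ is below a small constant depending
only on $K$. In this set $|X_2|,|X_3|\le1$, and the perturbed fields satisfy
(\ref{h1}) with $K$ replaced by some $\Gamma$. Take two elements of the set, and
let $N_i$ now denote the norms of their difference. The differences of
$Y_u/Y$ and $Y_v/Y$ are at most $\Gamma N_1uE$. Using also (\ref{h2}), we find
\begin{align*}
|\Delta\mathcal G_1|&\le\Gamma Nu^2E,\\
|\Delta\mathcal G_2|&\le\Big(\frac{N_2u}{4s}+\Gamma N_1+\Gamma Nu\Big)E,\\
|\Delta\mathcal G_3|&\le\Gamma(N_1+N_2+Nu)E.
\end{align*}
The first term in the second line comes from the part $1/(4s)$ of $Y_u/2Y$ and
$Y_v/2Y$. The constants do not depend on $\Lambda$.

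\emph{Contraction.} By (\ref{s1}) and (\ref{s2}), the difference of the two
images under the map (\ref{fp}) has norms
\[
N_1'\le\frac{\Gamma N}\Lambda,\qquad
N_2'\le\theta N_2+\Gamma N_1+\frac{\Gamma N}\Lambda,\qquad
N_3'\le\Gamma(N_1+N_2)+\frac{\Gamma N}\Lambda.
\]
Use the norm $N_1+dN_2+d^2N_3$. Choosing first $d$ small and then $\Lambda$
large, both in terms of $K$, makes the Lipschitz constant at most $0.9$.

By Eqs.(\ref{e}) and (\ref{h3}), $|e_1|\le K\delta u$ and
$|e_2|,|e_3|\le\delta$. The image of $X=0$ thus has norm at most
$\Gamma\delta$. For small $\delta$, the map preserves a ball of radius
$\Gamma\delta$ inside our set and has a fixed point there. This proves
(\ref{close}).

The solution is $C^1$ up to $v=0$. By propagation of regularity along
characteristics, it is smooth for $v>0$ and smooth in $u$ up to $v=0$. The
constraints hold as in Theorem \ref{t1}, and they show that $r$ is $C^2$ up to
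$v=0$.
\end{proof}

No isotropy is required here, and the heat flux and radiation need not be
small, since they do not enter (\ref{h3}).

\subsection{Homogeneous Dust}

We now assume in addition that
\begin{equation}\label{gr}
|W|+|W_\phi|+|W_{\phi\phi}|\le\text{const}\cdot F\qquad\text{for }\phi\ge0.
\end{equation}
This holds for every polynomial $f$ allowed in section \textbf{2}, since the
left hand side is then bounded. In particular it holds for $R+\alpha R^2$ with
$\alpha>0$. The Friedmann interior is
\[
\tilde g=y(\eta)\,(-d\eta^2+dz^2+S_k(z)^2\gamma),\qquad
a=\sqrt{y/F},\qquad \kappa\rho=\mu_0/a^3.
\]
Here $S_k=\sin z,\ z,\ \sinh z$ for $k=1,0,-1$, the function $a$ is the scale
factor of $g$, and $\eta$ decreases towards the future. With a prime for
$d/d\eta$, Eq.(\ref{ef}) becomes
\begin{gather}
y''=J_1\equiv2Wy^2+\mu_0a-4ky,\qquad
(y\phi')'=J_2\equiv-\frac{y^2W_\phi}2+\frac{\mu_0a}{2\sqrt3},\label{fr1}\\
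\tfrac34y'^2+3ky^2=(y\phi')^2+Wy^3+\mu_0ay.\label{fr2}
\end{gather}

For any $c>0$, $\mu_0>0$ and real $\phi_*$, there is a solution near $\eta=0$
with
\begin{equation}\label{as}
\begin{aligned}
y&=c\eta+O(\eta^3),& y'&=c+O(\eta^2),\\
\phi&=\phi_*-\tfrac{\sqrt3}2\ln\eta+O(\eta^2),&
\phi'&=-\tfrac{\sqrt3}{2\eta}+O(\eta).
\end{aligned}
\end{equation}
To see this, put $y=c\eta(1+\xi)$ and
$\phi=\phi_*-\frac{\sqrt3}2\ln\eta+\zeta$, with $|\xi|,|\zeta|\le\frac12$. Then
$F$ is of order $1/\eta$. By (\ref{gr}), the functions $J_i$ and their
Lipschitz constants in $(\xi,\zeta)$ are $O(\eta)$. Consider the map
\[
\hat\xi(\eta)=\frac1{c\eta}\int_0^\eta(\eta-\sigma)J_1\,d\sigma,\qquad
\hat\zeta(\eta)=\int_0^\eta
\frac{\frac{\sqrt3}2c\,\hat\xi(\sigma)+\int_0^\sigma J_2}{c\sigma(1+\xi(\sigma))}\,d\sigma.
\]
On $(0,\eta_1]$, its values and its Lipschitz constant in the supremum norm are
$O(\eta_1^2)$. For small $\eta_1$ it has a fixed point, which solves
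Eq.(\ref{fr1}) and satisfies (\ref{as}). The difference of the two sides of
Eq.(\ref{fr2}) is constant by Eq.(\ref{fr1}). It tends to zero as $\eta\to0$,
so Eq.(\ref{fr2}) holds too.

Counting the time of the singularity, this family has four parameters, as does
the general Friedmann dust solution. Its behaviour is familiar in quadratic
gravity \cite{RR,CoT}.

\begin{theorem}\label{t3}
Assume (\ref{gr}). Fix any of the solutions (\ref{as}), with any $k$, and any
$u_0>2$. For all sufficiently small $\ell$, the ball $z\le\ell$ has a vacuum
exterior with the following properties.
\begin{enumerate}
\item[(i)] The spacetime develops from asymptotically flat, untrapped data on
an outgoing light cone with vertex at the centre. Initially the surface has
$2\tilde M/r=1/(4u_0^2)+O(\ell^2)$.
\item[(ii)] The whole ball remains exactly homogeneous until, after finite
proper time, it reaches a singularity at which $\rho$ and $R$ diverge.
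\item[(iii)] The surface becomes trapped. The function $r$ is bounded on the
causal future of the last stage of the collapse, so the singularity of the ball
is hidden from infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\eta=\ell s$ and $z=\ell(1+x)$, and change the unit of length so that
$\tilde g$ is divided by $c\ell^3$. The products $r^2W$, $\Omega^2W$ and
$\kappa\Omega^2\rho/F^2$ do not depend on this unit. Take the Friedmann
solution itself as the barred solution. On $0<s\le u_0+1$, $-1\le x\le u_0/2$,
Eq.(\ref{as}) gives
\begin{gather}
\bar Y=s(1+x)^2(1+O(\ell^2)),\qquad \bar\Omega^2=s(1+O(\ell^2)),\nonumber\\
4\sqrt s\,\bar r_u=1+x+2s+O(\ell^2),\qquad
4\sqrt s\,\bar r_v=1+x-2s+O(\ell^2).\label{ruv}
\end{gather}
On $\mathcal D$ we also have $|\partial\bar\phi|=O(1/s)$ and
\[
\frac{\bar Y_u}{2\bar Y},\ \frac{\bar Y_v}{2\bar Y}
=\frac1{4s}\pm\frac1{2(1+x)}+O(\ell^2).
\]
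Thus (\ref{h1}) holds with $K$ independent of $\ell$. By (\ref{gr}), the left
hand side of (\ref{h2}) is $O(\ell^2y\bar F)=O(\ell^2)$. That of (\ref{h3})
equals $\ell^2\mu_0a/y=O(\ell^2)$. Since $P=Q=0$, Theorem \ref{t2} gives a
vacuum exterior on $\mathcal D$, with $\delta=O(\ell^2)$.

On the cone $u=u_0$, from the centre to the apex $(u_0,0)$,
\[
1+x-2s=1+3x-2u_0\le1-u_0/2<0.
\]
By (\ref{close}) and (\ref{ruv}), all these spheres are untrapped for small
$\ell$. At the apex, $r^2=O(\ell^3)$ in the original units and $F=O(1/\ell)$.
By (\ref{gr}), $r^2W(\phi')=O(\ell^2)$ for all $\phi'$ between $0$ and the
apex value. The Lemma therefore extends the data to infinity. Evaluating
(\ref{ruv}) at $x=0$, $s=u_0$ gives the stated compactness. This proves (i).

The interior is unchanged for $0<s\le u_0$ on $\Sigma$. As $\eta\to0$, $a$ is
asymptotically proportional to $\eta$ and $F$ to $1/\eta$. The proper time
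$\int a\,d\eta$ is finite, while $\rho$ and $R$ diverge. This proves (ii).

By (\ref{ruv}), the surface is trapped for $s\le1/3$. Along an outgoing ray
from such a point, $v$ decreases, so $r_v/\Omega^2$ cannot decrease, by
Eq.(\ref{con}). Hence $r$ decreases along the whole ray. Every causal curve
which leaves the ball at $s\le1/3$ stays in the region $u\le1/3$ covered by
these rays. This proves (iii).
\end{proof}

The fields $Y,\phi,\Omega$ are smooth except across $\Sigma$ and the ray $v=0$,
where they are $C^1$, so there are no shells. For any small $v_1>0$, one may
instead apply the Lemma at $v=v_1$ with a smooth continuation. The exterior is
then smooth, and the ball is homogeneous until $s=v_1$.

These solutions show how the curvature terms can act on the mass and the rate
of collapse. If $t$ is proper time and $t_*$ its final value, then
$a\propto(t_*-t)^{1/2}$ asymptotically. The Misner--Sharp mass of $g$, which is
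the mass used in \cite{SK}, is
\begin{equation}
M=\tfrac12\,aS_k(\ell)^3\Big(\frac{a'^2}{a^2}+k\Big)\propto(t_*-t)^{-1/2}.
\end{equation}
In GR, $a\propto(t_*-t)^{2/3}$ and $M$ is constant. Here the mass grows without
bound although no matter crosses the surface, and the final contraction is
steeper.

\subsection{Large Stars in the Quadratic Model}

For $f=R+\alpha R^2$, the scalaron has mass $m=(6\alpha)^{-1/2}$ and
$W=\frac34m^2(1-e^{-2\phi/\sqrt3})^2$. We return to the general fluid
(\ref{T}) and parametrize $\Sigma$ so that $\Omega=1$ on it. Consider a segment
of duration $\tau$ in $s$. Let $r_0$ be the radius at its midpoint, and put
\[
\lambda=mr_0,\qquad D_\pm=\partial_x\mp\partial_s.
\]
Thus $D_+$ and $D_-$ are $d/dx$ along outgoing and ingoing rays. We assume that
on the segment
\begin{equation}\label{sd}
|D_\pm r|\le K,\qquad|\partial_x\ln\Omega|\le K/r_0,\qquad
|\phi|+m^{-1}|D_\pm\phi|\le K\lambda^{-1/2}.
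\end{equation}
Then $\tau$ is the physical proper time up to a factor $1+O(\lambda^{-1/2})$.

\begin{theorem}\label{t4}
Assume (\ref{sd}), with $\lambda\ge\lambda_0(K)$.
\begin{enumerate}
\item[(a)] Suppose that $\phi\ge\phi_0>0$, $\phi_x\ge0$ and $r_x\ge0$ on the
segment, with $\ln(1/\phi_0)\le\frac12\lambda^{1/4}$. If an exterior exists on
its triangle and has $r_u\ge0$, then
\begin{equation}
m\tau\le3\ln(1/\phi_0).
\end{equation}
\item[(b)] Suppose that $P=Q\ge0$, $D_\pm r\ge1/K$ and
$|\phi|+m^{-1}|D_\pm\phi|\le K\lambda^{-2}$ on the segment. There is $c_K>0$
such that, if $m\tau\le c_K\ln\lambda$, an exterior exists on its triangle and
extends to one with untrapped, asymptotically flat data.
\end{enumerate}
\end{theorem}

The condition $r_u\ge0$ excludes white hole regions. By Eq.(\ref{con}), it
holds throughout the exterior if it holds initially.

\begin{proof}
Choose units with $m=1$. In the exterior, Eqs.(\ref{w1})--(\ref{con}) give
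\begin{align}
D_-(rD_+r)&=\Omega^2(1-r^2W),\label{d1}\\
D_-(rD_+\phi)&=-D_+r\,D_-\phi+\tfrac12r\Omega^2W_\phi,\label{d2}\\
D_-D_+\ln\Omega&=r^{-2}(D_+r\,D_-r-\Omega^2)-D_+\phi\,D_-\phi,\label{d3}\\
D_-(\Omega^{-2}D_-r)&\le-r\Omega^{-2}(D_-\phi)^2.\label{d4}
\end{align}

(a) Suppose that $\tau>3\ln(1/\phi_0)$, and put $L=\frac32\ln(1/\phi_0)$. For
large $\lambda$ we have $1\le L\le\lambda^{1/4}$. We work in the triangle of
the central segment of duration $2L$, in which $0\le x\le L$.

Assume that $|\ln\Omega|\le1$ up to some value of $x$. Integrate Eq.(\ref{d4})
outwards along ingoing rays and use $D_-r\ge0$. This gives
\[
0\le D_-r\le\Gamma,\qquad r=\lambda+O(L),\qquad
\int(D_-\phi)^2dx\le\Gamma/\lambda.
\]
The Cauchy--Schwarz inequality then yields
\begin{equation}\label{up}
\int|D_-\phi|\,dx\le\Gamma(L/\lambda)^{1/2},\qquad
|\phi|\le\Gamma(L/\lambda)^{1/2}.
\end{equation}
Hence $W\le\Gamma L/\lambda$ and $|W_\phi|\le\Gamma(L/\lambda)^{1/2}$.
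Integrating Eqs.(\ref{d1}), (\ref{d2}) and (\ref{d3}) in turn along ingoing
rays, we obtain
\[
|D_+r|\le\Gamma L^2,\qquad|D_+\phi|\le\Gamma L^{3/2}\lambda^{-1/2},\qquad
|D_+\ln\Omega|\le\Gamma L^2/\lambda.
\]
One more integration, along outgoing rays, gives
$|\ln\Omega|\le\Gamma L^3/\lambda\le\Gamma\lambda^{-1/4}$. This improves the
assumption, so by continuity all the estimates hold in the whole triangle.

The function $\psi=r\phi$ satisfies
\[
\psi_{xx}-\psi_{ss}=\mathcal V\psi,\qquad
\mathcal V=\Omega^2\frac{W_\phi}{2\phi}
+\frac{\Omega^2(1-r^2W)-D_+r\,D_-r}{r^2}=1+O(\lambda^{-1/4}).
\]
Thus $\mathcal V\ge4/9$ for large $\lambda$. On the segment, $\psi_x\ge0$ and
$\psi\ge\psi_0\equiv\phi_0\min r$. D'Alembert's formula in the variable $x$
reads
\[
\psi(s,x)=\psi_{free}+\frac12\int_0^x\!\!\int_{|s'-s|\le x-x'}
\mathcal V\psi\,ds'dx',\qquad\psi_{free}\ge\psi_0.
\]
Every term of its convergent iteration series is non-negative, and termwise
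comparison gives $\psi\ge\psi_0\cosh(2x/3)$. At the apex $x=L$, therefore,
$\phi\ge\frac12(1-O(L/\lambda))$. This contradicts (\ref{up}).

(b) Put $\Phi=|\phi|+|D_+\phi|+|D_-\phi|$. Evolve in $x\le\ln\lambda$ for as
long as
\[
|\ln\Omega|\le1,\qquad|D_\pm r|\le2K,\qquad\Phi\le\lambda^{-3/2}.
\]
Then $r=\lambda+O(x)$ and $r^2W\le\Gamma/\lambda$. Equations
(\ref{d1})--(\ref{d3}) give
\[
|D_+D_-r|\le\Gamma/\lambda,\qquad|D_+D_-\ln\Omega|\le\Gamma/\lambda^2,\qquad
|D_+D_-\phi|\le\Gamma\Phi.
\]
So $\ln\Omega$ and the changes of $D_\pm r$ from their surface values are
$O(x/\lambda)$. Gronwall's inequality gives
$\Phi\le\Gamma\lambda^{-2}e^{\Gamma x}$.

For $x\le c_K\ln\lambda$ with $c_K$ small, we get
$\Phi\le\Gamma\lambda^{-7/4}$, and all three assumptions are improved. The
first derivatives stay bounded, so the solution continues over the whole
triangle. It is untrapped there and has $r^2W<1$. Theorem \ref{t1} and the
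Lemma finish the proof.
\end{proof}

For a homogeneous dust ball, $\phi_x=\partial_x\ln\Omega=0$ on $\Sigma$, and
$r_x=dS_k/dz$ is positive unless the ball fills a hemisphere. Keep the size of
the star fixed and let $\alpha\to0$. Suppose that its surface is uniformly
untrapped with bounded velocity, that $R$ stays between two positive constants,
and that $\sqrt\alpha\,dR/dt$ is bounded. This is the regime of ordinary
collapse, where $R$ is comparable to its GR value $\kappa\rho$.

Then $\phi\simeq\sqrt3\,\alpha R$ is of order $\lambda^{-2}$, and both parts of
the theorem apply. The longest possible duration of exactly homogeneous
collapse is therefore bounded above and below by constant multiples of
\begin{equation}
\sqrt\alpha\,\ln(r_0/\sqrt\alpha).
\end{equation}
This time tends to zero in the GR limit. Physically, a scalaron with no
gradient at the surface must contain a Yukawa mode that grows outwards, and a
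regular exterior cannot support this mode over many Compton wavelengths.

\section{Summary}

We have studied the collapse of a dissipative anisotropic sphere in $f(R)$
gravity without prescribing its exterior. The exterior is determined by the
star, and it exists locally exactly when the radial pressure balances the
outgoing flux at the surface. When the scalaron dominates in the sense of
Theorem \ref{t2}, it exists up to the final singularity.

The Oppenheimer--Snyder problem of \cite{CT,Ch} thus has different answers in
two regimes. Small balls in the family (\ref{as}) have vacuum exteriors and
collapse homogeneously to a hidden singularity. Their mass increases, so the
conclusion of \cite{SK}, that the curvature terms reduce the mass and prevent
collapse, is not true in general. In the quadratic model, a large ball with
positive curvature can stay homogeneous only for a time of order
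$\sqrt\alpha\,\ln(r_0/\sqrt\alpha)$, whatever the form of its regular exterior.

These results have some limits. In Theorem \ref{t3}, the kinetic energy of the
scalaron exceeds that of the dust throughout, and the incoming scalaron wave is
fixed by the requirement of homogeneity. The initial cone is untrapped for the
Wald area, but the areal radius $C$ decreases along a part of it outside the
ball. We have not proved completeness of null infinity or determined the late
time exterior. It remains open whether a ball not much larger than the Compton
wavelength can collapse homogeneously from a dust dominated state all the way
to a singularity.

\end{document}
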